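\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcounter{num}[section]
\renewcommand{\thenum}{\arabic{section}.\arabic{num}}
\newcommand{\Head}[1]{\par\medskip\noindent\refstepcounter{num}{\bf #1 \thenum.} }
\newcommand{\Th}{\Head{Theorem}}
\newcommand{\Lemma}{\Head{Lemma}}
\newcommand{\Pred}{\Head{Proposition}}
\newcommand{\Defn}{\par\medskip\noindent{\it Definition. }}
\newcommand{\Proof}{\par\smallskip\noindent{\bf Proof. }}
\newcommand{\End}{\hfill$\square$\par\medskip}
\newcommand{\Sect}[1]{\par\bigskip\refstepcounter{section}{\bf \arabic{section}. #1}\par\nopagebreak\medskip}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\widehat}

\title{On Shkredov's theorem about corners.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\refstepcounter{section}

Write $[N]=\{1,\dots,N\}$, and let $a_k(N)$ be the greatest density of a subset of $[N]$ with no $k$--term arithmetic progression. The conjecture of P.~Erd\H{o}s and P.~Tur\'an that $a_k(N)\to 0$, a density form of van der Waerden's theorem, was settled by K.F.~Roth \cite{Rt} for $k=3$ and by E.~Szemer\'edi \cite{Sz} for all $k$. In 2001 W.T.~Gowers \cite{Gow} showed that $a_k(N)\ll(\log\log N)^{-c_k}$, and he asked for a reasonable estimate in the first two--dimensional case.

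A {\it corner} is a triple
\begin{equation}\label{tri}
  (x,y),\quad (x+d,y),\quad (x,y+d)
\end{equation}
with $d>0$. Let $L(N)$ be the greatest density of a subset of $[N]^2$ without corners. M.~Ajtai and E.~Szemer\'edi \cite{AS} proved that $L(N)\to0$. The question of Gowers was answered by I.D.~Shkredov \cite{Sh1}.

\Th\label{old}{\it There is an absolute constant $c>0$ such that, for $\delta>0$ and $N\ge\exp\exp\exp(\delta^{-c})$, every subset of $[N]^2$ with at least $\delta N^2$ elements contains a corner.}
\medskip

B.~Green \cite{Gr1} gave a much simplified version of the argument in the model setting $\mathbf{F}_2^n$ (see also \cite{LM}). Using Bohr sets, Shkredov \cite{Sh2} then obtained $L(N)\ll(\log\log N)^{-1/73}$. The far stronger bound $L(N)\ll\exp(-c(\log N)^{1/600})$ was proved, by a long argument, by M.~Jaber, Y.P.~Liu, S.~Lovett, A.~Ostuni and M.~Sawhney \cite{JLLOS}. These proofs consist of two nested iterations. The outer one raises the density of the set on a product $X\times Y$, and the inner one restores the pseudorandomness of $X$ and $Y$ after every step.

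Recently X.~Shao and L.~Wijaya \cite{SW} treated corners in which $d$ is a perfect power, and their bound also implies Theorem \ref{old}. They run a single energy increment on subgrids, each carrying three partitions, and compare the set with three structured models of it. Their proof quotes an inverse theorem from \cite{KKL}. For ordinary corners it appears that the Cauchy--Schwarz inequality could replace that theorem, and that the method would then give a doubly logarithmic bound.

The purpose of this paper is a short proof of the following statement, which contains Theorem \ref{old} and has one exponential fewer.

\Th\label{main}{\it Let $0<\delta\le1$ and $N\ge\exp\exp(\delta^{-240})$. Then every subset of $[N]^2$ with at least $\delta N^2$ elements contains a triple (\ref{tri}) with $d>0$. Moreover, $L(N)\ll(\log\log N)^{-1/13}$.}
\medskip

In view of \cite{JLLOS}, only the proof is offered as new. We maximize one weighted density over all sets without corners and all products containing them, and observe that the maximizer already has every property needed to count corners in it. There is no uniformization of $X$ and $Y$, no Bohr sets, no energy increment and no structured model of the set. Corners are counted once, and not locally on subgrids. Apart from elementary inequalities, we use only Parseval's identity and Dirichlet's theorem on simultaneous approximation.

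Several ingredients are borrowed. Product sets come from \cite{AS}, and counting corners relative to a product by the Cauchy--Schwarz inequality comes from \cite{Sh1}. Comparing an extremal function at two scales is Roth's idea \cite{Rt}. Maximizing density times a small power of the size is the way J.~Koml\'os finds one regular pair in a graph (see \cite{KS}). One--sided ``spreadness'' conditions are used in \cite{KM,JLLOS}. Lemma \ref{fourier} is a transference argument in the manner of \cite{Gr2}, in which all large Fourier coefficients are treated at once, as in \cite{HB,Sz2} and \cite[Lemma 4.1]{SW}. The way we apply it is akin to the densification of \cite{CFZ}. The reflection that takes care of the sign of $d$ is due to Green (see \cite{Sh2,JLLOS}).

\Sect{A plan of the proof.}

Call a subset of $\Z^2$ {\it free} if it contains no triple (\ref{tri}) with $d\neq0$. For a small fixed $\eta>0$ put
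\begin{equation}\label{W}
  W(n)=\max\ \frac{|A|}{|X||Y|}\left(\frac{|X||Y|}{n^2}\right)^{\eta},
\end{equation}
where the maximum is over all nonempty $X,Y\subseteq[n]$ and all free $A\subseteq X\times Y$. Clearly $0<W(n)\le1$. A triple $(A,X,Y)$ attaining the maximum is called {\it extremal} for $n$. The argument runs as follows.

\begin{center}
\fbox{\parbox{0.85\textwidth}{\centering A dense set without corners makes $W(N)$ large. Since $W\le1$, there are scales $n$ and $m$, with $m$ much smaller than $n$, such that $W(n)$ is large and $W(m)\le2^\eta W(n)$ (Section 5).}}

$\downarrow$

\fbox{\parbox{0.85\textwidth}{\centering In an extremal triple for $n$, the set $A$ does not concentrate on any product, and $X$, $Y$ do not concentrate on any progression of length $m$ (Section 4).}}

$\downarrow$

\fbox{\parbox{0.85\textwidth}{\centering A set with these properties is not free (Section 3).}}
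\end{center}

\Sect{On regular and spread sets.}

We regard $[n]$ as a subset of $\Z_{2n}=\Z/2n\Z$ and denote a set and its characteristic function by the same letter. The symbol $\E$ means the average over $\Z_{2n}$ in each variable, and $\|g\|^2=\E\,|g|^2$. Put $e(t)=e^{2\pi it/(2n)}$ and $\F g(r)=\E_t\,g(t)e(-rt)$, so that Parseval's identity reads $\sum_r|\F g(r)|^2=\|g\|^2$.

For a nonempty set $A\subseteq X\times Y\subseteq[n]^2$ we write
$$
  \alpha=\frac{|A|}{|X||Y|},\qquad \beta_1=\frac{|X|}{2n},\qquad \beta_2=\frac{|Y|}{2n},\qquad
  \gamma=\frac{|A|}{4n^2}=\alpha\beta_1\beta_2 .
$$
The balanced function $f(x,y)=A(x,y)-\alpha X(x)Y(y)$ satisfies $|f|\le1$ and $\E f=0$.

\Defn The set $A$ is {\it $\eta$--regular} in $X\times Y$ if
$$
  |A\cap(S\times T)|\le\alpha|S||T|+\eta|A|\qquad\mbox{for all } S\subseteq X,\ T\subseteq Y.
$$

\Defn A set $B\subseteq[n]$ is {\it $m$--spread} if $|B\cap P|\le16m|B|/n$ for every arithmetic progression $P\subset\Z$ of length $m$ and difference $q$, $1\le q\le n/m$.
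\medskip

Each of these properties gives one analytic estimate. The first is an instance of Schur's test.

\Lemma\label{schur}{\it If $A$ is $\eta$--regular in $X\times Y$, then for every $w:\Z_{2n}\to\mathbf{R}$}
$$
  \E_y\big(\E_x\,f(x,y)w(x)\big)^2\le4\eta\gamma\|w\|^2 .
$$
\Proof By regularity, the sum of $f$ over any product set is at most $\eta|A|$. If $u,v$ take the values $\pm1$, then $1+u(x)v(y)$ equals $2$ on two disjoint product sets and vanishes elsewhere. Since $\E f=0$, this gives
\begin{equation}\label{cut}
  \E_{x,y}\,f(x,y)u(x)v(y)\le4\eta\gamma .
\end{equation}
By bilinearity, (\ref{cut}) holds for all $u,v$ with values in $[-1,1]$.

Let $K(x,x')=\E_y\,f(x,y)f(x',y)$. For fixed $x'$, take $u(x)=\operatorname{sign}K(x,x')$ and $v(y)=f(x',y)$ in (\ref{cut}). We get $\E_x|K(x,x')|\le4\eta\gamma$. As $K$ is symmetric, the quantity to be estimated is
$$
  \E_{x,x'}\,K(x,x')w(x)w(x')\le\E_{x,x'}\,|K(x,x')|\,\frac{w(x)^2+w(x')^2}{2}\le4\eta\gamma\|w\|^2 .
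$$
\End

The second estimate lets us replace a spread set by a constant multiple of its density.

\Lemma\label{fourier}{\it Let $s\ge5$ and $m\ge2$ be integers, $\eps=2^{-s}$ and $n\ge m^{1/\eps^3}$. Let $B\subseteq[n]$ be $m$--spread and $\beta=|B|/(2n)$. If $G(x,z)=\E_y\,g(x,y)h(y,z)$ with $g,h:\Z_{2n}^2\to[-1,1]$, then}
$$
  \E_{x,z}\,B(z-x)G(x,z)^2\le32\beta\|G\|^2+\eps .
$$
\Proof By Parseval's identity, $R=\{r:|\F B(r)|>\eps/2\}$ has at most $4\beta\eps^{-2}\le2\eps^{-2}$ elements. Put $Q=8m/\eps\le m^{s+4}$. Dirichlet's theorem gives an integer $q$, $1\le q\le Q^{|R|}$, such that $qr/(2n)$ is within $1/Q$ of an integer for all $r\in R$. Since $2s+9\le2^s$, we have $mq\le m^{(2s+9)/\eps^2}\le n$. Write $B=\phi+\psi$, where
$$
  \phi(t)=\frac1m\sum_{j=0}^{m-1}B(t+jq).
$$
The integer progression $t,t+q,\dots,t+(m-1)q$ has diameter less than $n$, so it meets at most one of the sets $B+2nl$, $l\in\Z$. Hence $\phi\le16|B|/n=32\beta$, and $\phi$ contributes at most $32\beta\|G\|^2$ to our average.

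Next,
$$
  \F\psi(r)=\F B(r)\cdot\frac1m\sum_{j=0}^{m-1}\big(1-e(jqr)\big).
$$
In absolute value this is at most $2\pi m/Q<\eps$ for $r\in R$, and at most $2|\F B(r)|\le\eps$ for $r\notin R$. So for any $u,v:\Z_{2n}\to[-1,1]$
$$
  \big|\E_{x,z}\,\psi(z-x)u(x)v(z)\big|=\Big|\sum_r\F\psi(r)\F u(r)\F v(-r)\Big|\le\eps\|u\|\,\|v\|\le\eps .
$$
The function $G(x,z)^2$ is the average over $y,y'$ of such products, with $u(x)=g(x,y)g(x,y')$ and $v(z)=h(y,z)h(y',z)$. Therefore $\psi$ contributes at most $\eps$.
\End

We can now count corners. It is essential that the regularity required below depends on $\alpha$ alone, although $X$ and $Y$ may be very sparse.

\Th\label{count}{\it Let $k,m\ge2$ be integers, $D=2^{42k}$ and $n\ge m^D$. Let $X,Y\subseteq[n]$ be $m$--spread, and let $A$ be $\eta$--regular in $X\times Y$. If $\gamma\ge2^{-k}$ and $\eta\le2^{-16}\alpha^3$, then $A$ is not free.}

\Proof Suppose that $A$ is free. Put
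$$
  U(x,z)=A(x,z-x),\qquad V(y,z)=A(z-y,y).
$$
These functions take the values $0,1$ and have mean $\gamma$. Also $U(x,z)\le X(x)Y(z-x)$ and $V(y,z)\le Y(y)X(z-y)$.

If $A(x,y)U(x,z)V(y,z)=1$, then $A$ contains points $(x,y)$, $(x,y')$, $(x',y)$ with $x+y'\equiv z\equiv x'+y\pmod{2n}$. Both sums lie in $[2,2n]$, so they are equal, that is, $x'-x=y'-y$. Since $A$ is free, this difference is zero and $z\equiv x+y$. Thus there are exactly $|A|$ such triples $(x,y,z)$. Further, $\E_xU(x,z)$ and $\E_yV(y,z)$ are one and the same function $p(z)$, of mean $\gamma$. Hence
\begin{equation}\label{sigma}
  \sigma:=\E_{x,y,z}\,f(x,y)U(x,z)V(y,z)=\frac{\gamma}{2n}-\alpha\|p\|^2\le-\frac{\alpha\gamma^2}{2},
\end{equation}
because $\|p\|\ge\gamma$ and $n\ge2^{2k}\ge1/(\alpha\gamma)$.

Define
$$
  G(x,z)=\E_y\,f(x,y)V(y,z),\qquad H(y,z)=\E_x\,f(x,y)G(x,z).
$$
Then $\sigma=\E\,UG$ and $\|G\|^2=\E\,VH$. Lemma \ref{schur}, applied for each $z$, gives $\|H\|^2\le4\eta\gamma\|G\|^2$. Since $f$, $V$ and $G$ are bounded by $1$, both $G$ and $H$ have the form required in Lemma \ref{fourier}. We use that lemma with $\eps=2^{-14k}\le\gamma^{14}$, each time after the Cauchy--Schwarz inequality:
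\begin{align}
  \sigma^2&\le\gamma\,\E_{x,z}\,Y(z-x)G(x,z)^2\le\gamma\big(32\beta_2\|G\|^2+\eps\big),\label{one}\\
  \|G\|^4&\le\gamma\,\E_{y,z}\,X(z-y)H(y,z)^2\le2^7\eta\beta_1\gamma^2\|G\|^2+\eps.\label{two}
\end{align}

It remains to compare these inequalities. As $\beta_1,\beta_2\le1/2$, we have $4\gamma\le\alpha\le1$. In particular $\eps\le\alpha^2\gamma^3/8$, so (\ref{sigma}) and (\ref{one}) give
\begin{equation}\label{low}
  \|G\|^2\ge2^{-8}\alpha^2\gamma^3/\beta_2=2^{-8}\alpha^3\beta_1\gamma^2 .
\end{equation}
The middle expression is at least $\gamma^5/8$, whence $\eps\le2^{-8}\gamma^{10}<\|G\|^4/2$. Now (\ref{two}) gives $\|G\|^2<2^8\eta\beta_1\gamma^2$. Together with (\ref{low}) this means that $\eta>2^{-16}\alpha^3$, a contradiction.
\End

\Sect{Extremal triples.}

Both pseudorandomness hypotheses of Theorem \ref{count} follow from maximality in (\ref{W}).

\Pred\label{extr}{\it Let $0<\eta\le1/2$, and let $(A,X,Y)$ be extremal for $n$. Then\\
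1) $A$ is $\eta$--regular in $X\times Y$;\\
2) if $m\le n$ and $W(m)\le2^\eta W(n)$, then $X$ and $Y$ are $m$--spread.}

\Proof We have $|A|=W(n)n^{2\eta}(|X||Y|)^{1-\eta}$. Let $S\subseteq X$, $T\subseteq Y$ and $t=|S||T|/(|X||Y|)$. The set $A\cap(S\times T)$ is free, so the definition of $W(n)$ and the weighted arithmetic--geometric mean inequality give
\begin{equation}\label{rect}
  |A\cap(S\times T)|\le t^{1-\eta}|A|\le\big((1-\eta)t+\eta\big)|A| .
\end{equation}
Since $t|A|=\alpha|S||T|$, this proves 1). Applying (\ref{rect}) to $(X\setminus S)\times Y$ and subtracting from $|A|$, we also find that
\begin{equation}\label{deg}
  |A\cap(S\times Y)|\ge(1-\eta)\frac{|S|}{|X|}\,|A| .
\end{equation}

For 2), let $P$ be a progression of length $m$ and difference $q\le n/m$. Put $S=X\cap P$; we may assume that $S$ is nonempty. Treating each residue class modulo $q$ separately, cover $[n]$ by disjoint translates $P_1,\dots,P_l$ of $P$, where $l\le n/m+q\le2n/m$. (They may protrude from $[n]$.) Let $Y_j=Y\cap P_j$. A translation and a dilation by $1/q$ take $P\times P_j$ to $[m]^2$, and they take free sets to free sets. Hence
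$$
  |A\cap(S\times Y_j)|\le W(m)\,m^{2\eta}(|S||Y_j|)^{1-\eta}.
$$
By concavity $\sum_j|Y_j|^{1-\eta}\le l^\eta|Y|^{1-\eta}$. Summing over $j$ and using $W(m)\le2^\eta W(n)$, we obtain
$$
  |A\cap(S\times Y)|\le W(n)(4mn)^\eta(|S||Y|)^{1-\eta}
  =\Big(\frac{4m}{n}\Big)^{\eta}\Big(\frac{|S|}{|X|}\Big)^{1-\eta}|A| .
$$
Comparison with (\ref{deg}) gives $(1-\eta)(|S|/|X|)^\eta\le(4m/n)^\eta$. Since $1-\eta\ge4^{-\eta}$ for $0\le\eta\le1/2$, it follows that $|S|/|X|\le16m/n$. Thus $X$ is $m$--spread. Interchanging the coordinates preserves freeness, so $Y$ is $m$--spread too.
\End

\Sect{Proof of the main theorem.}

Let $A_0\subseteq[N]^2$ have at least $\delta N^2$ elements and no corner. Put
$$
  \rho=\delta^2/4,\qquad \eta=2^{-16}\rho^3,\qquad k=\lceil\eta^{-1}\log_2(1/\rho)\rceil+2,\qquad D=2^{42k},
$$
so that $\rho^{1/\eta}\ge2^{2-k}$. We claim that $N<2^{D^k}$.

The sum of two points of $A_0$ takes fewer than $4N^2$ values. Hence for some $v\in\Z^2$ the set $A_1=A_0\cap(v-A_0)$ has at least $|A_0|^2/(4N^2)\ge\rho N^2$ elements. The reflection $u\mapsto v-u$ preserves $A_1$ and changes the sign of $d$ in (\ref{tri}). Therefore $A_1$ is free, and $W(N)\ge\rho$.

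Suppose that $N\ge2^{D^k}$. Put $n_0=N$ and $n_i=2^{D^{k-i}}$ for $1\le i\le k$. Since $W(n_k)\le1<2^{k\eta}\rho$, there is an index $i$, $1\le i\le k$, with $W(n_i)\le2^\eta W(n_{i-1})$. Take the least one, and let $n=n_{i-1}$, $m=n_i$. Then
$$
  m\ge2,\qquad n\ge m^D,\qquad W(n)\ge\rho,\qquad W(m)\le2^\eta W(n).
$$
Let $(A,X,Y)$ be extremal for $n$. By Proposition \ref{extr}, $A$ is $\eta$--regular and $X$, $Y$ are $m$--spread. In the notation of Section 3 we have $\alpha\ge W(n)\ge\rho$, so $\eta\le2^{-16}\alpha^3$. Finally,
$$
  4\gamma=\alpha\,\frac{|X||Y|}{n^2}\ge\alpha^{1/\eta}\,\frac{|X||Y|}{n^2}=W(n)^{1/\eta}\ge2^{2-k}.
$$
By Theorem \ref{count} the set $A$ is not free. This contradiction proves the claim.

Since $\eta=2^{-22}\delta^6$, we have $k\le2^{24}\delta^{-6}\log_2(2/\delta)$. So for $N\ge2$ the claim gives
\begin{equation}\label{final}
  \log_2\log_2N<42k^2\le2^{54}\,\delta^{-12}\log_2^2(2/\delta).
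\end{equation}
In particular $L(N)\ll(\log\log N)^{-1/13}$.

Now assume that $N\ge\exp\exp(\delta^{-240})$. If $\delta\le4/5$, then $2\le\delta^{-4}$, so the right-hand side of (\ref{final}) is at most $2^{56}\delta^{-14}\le\delta^{-240}$. This is incompatible with our assumption. If $\delta>4/5$, we use only that $N\ge e^e>10$. The set $A_0$ misses a point in each of $\lfloor N/2\rfloor^2\ge N^2/5$ disjoint $2\times2$ blocks, so $|A_0|\le4N^2/5<\delta N^2$, again a contradiction. Theorem \ref{main} is proved, and with it Theorem \ref{old}, which is vacuous for $\delta>1$.
\End

\begin{thebibliography}{99}

\bibitem{AS} M.~Ajtai, E.~Szemer\'edi, {\it Sets of lattice points that form no squares}, Studia Sci. Math. Hungar. 9 (1974), 9--11.

\bibitem{CFZ} D.~Conlon, J.~Fox, Y.~Zhao, {\it Extremal results in sparse pseudorandom graphs}, Adv. Math. 256 (2014), 206--290.

\bibitem{Gow} W.T.~Gowers, {\it A new proof of Szemer\'edi's theorem}, Geom. Funct. Anal. 11 (2001), 465--588.

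\bibitem{Gr1} B.~Green, {\it Finite field models in additive combinatorics}, Surveys in Combinatorics 2005, Cambridge Univ. Press; arXiv:math/0409420.

\bibitem{Gr2} B.~Green, {\it Roth's theorem in the primes}, Ann. of Math. 161 (2005), 1609--1636.

\bibitem{HB} D.R.~Heath-Brown, {\it Integer sets containing no arithmetic progressions}, J. London Math. Soc. 35 (1987), 385--394.

\bibitem{JLLOS} M.~Jaber, Y.P.~Liu, S.~Lovett, A.~Ostuni, M.~Sawhney, {\it Quasipolynomial bounds for the corners theorem}, arXiv:2504.07006.

\bibitem{KM} Z.~Kelley, R.~Meka, {\it Strong bounds for 3-progressions}, arXiv:2302.05537.

\bibitem{KS} J.~Koml\'os, M.~Simonovits, {\it Szemer\'edi's regularity lemma and its applications in graph theory}, Combinatorics, Paul Erd\H{o}s is Eighty, Vol.~2, Bolyai Math. Soc., 1996, 295--352.

\bibitem{KKL} N.~Kravitz, B.~Kuca, J.~Leng, {\it Corners with polynomial side length}, arXiv:2407.08637.

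\bibitem{LM} M.T.~Lacey, W.~McClain, {\it On an argument of Shkredov on two-dimensional corners}, Online J. Anal. Comb. 2 (2007); arXiv:math/0510491.

\bibitem{Rt} K.F.~Roth, {\it On certain sets of integers}, J. London Math. Soc. 28 (1953), 104--109.

\bibitem{SW} X.~Shao, L.~Wijaya, {\it Quantitative bounds for corners with a perfect-power difference}, arXiv:2612.12147.

\bibitem{Sh1} I.D.~Shkredov, {\it On one problem of Gowers}, arXiv:math/0405406.

\bibitem{Sh2} I.D.~Shkredov, {\it On a generalization of Szemer\'edi's theorem}, Proc. London Math. Soc. 93 (2006), 723--760; arXiv:math/0503639.

\bibitem{Sz} E.~Szemer\'edi, {\it On sets of integers containing no $k$ elements in arithmetic progression}, Acta Arith. 27 (1975), 199--245.

\bibitem{Sz2} E.~Szemer\'edi, {\it Integer sets containing no arithmetic progressions}, Acta Math. Hungar. 56 (1990), 155--158.

\end{thebibliography}

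\end{document}
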